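\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vdim}{\operatorname{\underline{dim}}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}[Def]{Notation}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

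\theoremstyle{remark}
\newtheorem{Rems}{Remarks}
\newtheorem{Rem}[Rems]{Remark}

\title{On linear combinations of any number of idempotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\alpha_1,\dots,\alpha_p$ be non-zero elements of an algebraically closed field of any characteristic.
We determine, in terms of Jordan reduction, the matrices that can be written
$\alpha_1P_1+\dots+\alpha_pP_p$ with $P_1,\dots,P_p$ idempotent. This extends to every $p$ the theorems of
Hartwig, Putcha and de Seguins Pazzis for $p=2$. More generally, we decide when given similarity classes contain
matrices with sum zero. The eigenvalues are arbitrary, no irreducibility is required, and the classes are not
replaced by their closures. The results also hold for triangularizable matrices over any infinite field.
\end{abstract}

\section{Introduction}

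Throughout, $\K$ is an infinite field of any characteristic and $\Kb$ is an algebraic closure of $\K$.
The letters $n$, $p$, $q$ stand for positive integers, and $\alpha_1,\dots,\alpha_p$ for elements of $\K^*$.

\begin{Def}
Following \cite{dSP2,dSP3}, we call $A\in\Mat_n(\K)$ an \textbf{$(\alpha_1,\dots,\alpha_p)$-composite} if
$A=\alpha_1P_1+\dots+\alpha_pP_p$ for some idempotents $P_i\in\Mat_n(\K)$.
\end{Def}

Sums and differences of two idempotents were characterized by Hartwig and Putcha \cite{HP}. De Seguins Pazzis
settled the case $p=2$ for all coefficients and all fields \cite{dSP2}, and later treated sums of two quadratic
matrices \cite{dSPquad}. It is also known which complex matrices are sums of an unspecified number of idempotents
\cite{Wu}, and that three idempotents always suffice if the coefficients may be chosen \cite{Rab,dSP3}.
To our knowledge, there has been no general characterization for prescribed coefficients and a prescribed $p\geq 3$,
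even for sums of three complex idempotents. Our aim is to give one for every $p$.

The question is a case of a wider one: when do $q$ given similarity classes contain matrices with sum zero?
After work of Kostov \cite{Kostov} on generic eigenvalues, Crawley-Boevey determined when there is an
\emph{irreducible} solution \cite{CB03} (the additive Deligne--Simpson problem), and when there is a solution in the
\emph{closures} of the classes (see \cite{CBicm}). Neither result answers our question. Already for $p=2$, irreducible
solutions over $\Kb$ have size at most $2$, and taking closures erases the intertwining conditions of \cite{HP,dSP2}.
Partial results for the classes themselves are discussed in \cite{Kirk}. We solve this wider problem as well.

\begin{Not}
For $A\in\Mat_n(\K)$, $\xi\in\K$ and $k\geq1$, let $n_k(A,\xi)$ be the number of Jordan blocks of $A$ that
have eigenvalue $\xi$ and size at least $k$.
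\end{Not}

\begin{Def}
An \textbf{array} with $q$ rows is a finitely supported family of integers $\beta=(\beta_{i,\xi,k})$, where
$1\leq i\leq q$, $\xi\in\K$ and $k\geq1$, such that the row sum $\sum_{\xi,k}\beta_{i,\xi,k}$ does not depend on $i$.
This sum is the \textbf{size} $|\beta|$. The \textbf{trace} of $\beta$ is
$\tr\beta:=\sum_{i,\xi,k}\beta_{i,\xi,k}\,\xi$.

A \textbf{type} is an array in which each sequence $\beta_{i,\xi}:=(\beta_{i,\xi,k})_{k\geq1}$ is a partition.
The type of a $q$-tuple $(A_1,\dots,A_q)$ of triangularizable matrices of $\Mat_n(\K)$ is
$\bigl(n_k(A_i,\xi)\bigr)_{i,\xi,k}$.
\end{Def}

The next definition is the algorithm of Katz and Kostov. It recognizes the real and imaginary roots of a
star-shaped graph (see \cite{CB03}).

\begin{Def}\label{realimag}
Let $\beta\neq0$ be an array with non-negative entries. Select one largest entry in each row, and let $d$ be the sum
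of the selected entries minus $(q-2)|\beta|$.
\begin{itemize}
\item If $|\beta|=1$, then $\beta$ is \textbf{real}.
\item If $d\leq0$, then $\beta$ is \textbf{imaginary}.
\item Otherwise, subtract $d$ from each selected entry. Then $\beta$ is real (resp.\ imaginary) when the
resulting smaller array is.
\end{itemize}
The zero array and the arrays with a negative entry are neither real nor imaginary.
\end{Def}

\begin{Not}
Take indeterminates $x_{i,\xi,k}$, and write $x^\eta$ for the monomial whose exponents form the array $\eta$.
To a type $\gamma$ we attach the product of Schur functions
$$s_\gamma:=\prod_{i,\xi}s_{\gamma_{i,\xi}}(x_{i,\xi,1},x_{i,\xi,2},\dots)=\sum_\eta K_{\gamma,\eta}\,x^\eta .$$
The plethysm $h_m[s_\gamma]$ is the $m$-th complete symmetric function of the monomials $x^\eta$, each repeated
$K_{\gamma,\eta}$ times. It is the character of an $m$-th symmetric power, hence a non-negative combination of the $s_\mu$.
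\end{Not}

\begin{Def}
A type $\mu$ is \textbf{admissible} when $s_\mu$ occurs in a product
$$h_{m_1}[s_{\gamma_1}]\cdots h_{m_t}[s_{\gamma_t}],$$
where $\gamma_1,\dots,\gamma_t$ are pairwise distinct real types of trace zero and $m_1,\dots,m_t\geq 1$.
We allow $t=0$, so the zero type is admissible.
\end{Def}

Our main results are the following two theorems.

\begin{theo}\label{composite}
Let $A\in\Mat_n(\K)$ be triangularizable. For $r=(r_1,\dots,r_p)\in\{0,\dots,n\}^p$, let $\nu(A,r)$ be the type of
$(-\alpha_1P_1,\dots,-\alpha_pP_p,A)$, where $P_i$ is any idempotent of rank $r_i$.
Then $A$ is an $(\alpha_1,\dots,\alpha_p)$-composite iff some $r$ satisfies both conditions below:
\begin{enumerate}[(i)]
\item $\tr A=\alpha_1r_1+\dots+\alpha_pr_p$.
\item There is an admissible type $\mu$ such that $\nu(A,r)-\mu$ is zero or imaginary.
\end{enumerate}
\end{theo}

\begin{theo}\label{sumzero}
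Let $\nu$ be a type of size $n$ with $q$ rows. There is a $q$-tuple of matrices of $\Mat_n(\K)$ with type $\nu$ and
sum zero iff both conditions below hold:
\begin{enumerate}[(i)]
\item $\tr\nu=0$.
\item There is an admissible type $\mu$ such that $\nu-\mu$ is zero or imaginary.
\end{enumerate}
\end{theo}

\noindent Theorem \ref{composite} is Theorem \ref{sumzero} applied to the types $\nu(A,r)$, so only the latter needs a proof.

\begin{Rems}
\begin{enumerate}[(i)]
\item The test is finite, since $\gamma_j\leq\mu\leq\nu$ entrywise. Apart from condition (i), the eigenvalues matter
only through the list of real types $\gamma\leq\nu$ of trace zero. In particular, for triangularizable matrices,
being a composite is invariant under extension of the field $\K$.
\item Every real or imaginary type of trace zero is realized by matrices with sum zero, whatever relations its
eigenvalues satisfy.
\item As an example, let $A\in\Mat_n(\mathbb{C})$ have $3/2$ as its only eigenvalue, with $n$ even. Take $p=3$,
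$\alpha_i=1$ and $r_i=n/2$. The type $\gamma$ with rows $(1,1)$, $(1,1)$, $(1,1)$ at the eigenvalues $0,-1$ and row
$(2)$ at $3/2$ is real of trace zero, so its multiples are admissible. For $m:=\max(0,n_1(A,3/2)-n/2)$, the entries of
$\nu(A,r)-m\gamma$ lie between $0$ and half its size, so this array is zero or imaginary. Thus $A$ is a sum of three
idempotents.
\end{enumerate}
\end{Rems}

Plethysms indexed by roots also appear in Letellier's work \cite{Let} on the unipotent characters $\mathcal U_\rho$ of
$\GL_n(\F)$, where $\F$ is a finite field, $\rho$ is a partition of $n$, and $\mathcal U_{(n)}$ is trivial.
Combining his formula with Theorem \ref{sumzero} gives:

\begin{cor}\label{unipotent}
Let $\rho^1,\dots,\rho^q$ be partitions of $n$. The following are equivalent:
\begin{enumerate}[(i)]
\item There are nilpotent matrices $A_1,\dots,A_q\in\Mat_n(\K)$ with sum zero and $n_k(A_i,0)=\rho^i_k$ for all $i,k$.
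\item $\mathcal U_{\rho^1}\otimes\dots\otimes\mathcal U_{\rho^q}$ contains the trivial character of $\GL_n(\F)$.
\end{enumerate}
\end{cor}

\begin{Rem}[On the ground field]
For fixed $n$ and $q$, Theorem \ref{sumzero} is a first-order statement about $\K$. By compactness, both theorems
therefore hold over all finite fields that are large enough in terms of $n$ and $q$. However, existence over $\Kb$ does
not imply existence over $\K$ for arbitrary fields and classes.
\begin{itemize}
\item Three non-zero nilpotent matrices of $\Mat_2(\F_2)$ never have sum zero, although their type is real of trace zero.
\item Three complex matrices similar to $\operatorname{diag}(i,-i)$ can have sum zero, but three real ones $A,B,C$ cannot.
Indeed $A$ and $A+2B$ would anticommute and have squares $-I_2$ and $-3I_2$, which would embed the quaternions
in $\Mat_2(\mathbb{R})$.
\end{itemize}
So neither hypothesis of Theorem \ref{sumzero} can simply be dropped. We do not know whether such examples exist for
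composites. For $p\geq3$, non-triangularizable matrices and small finite fields thus remain open, whereas \cite{dSP2}
covers them for $p=2$.
\end{Rem}

\noindent The proof is organized in the following steps:
\begin{enumerate}[(i)]
\item Sections \ref{notation} and \ref{quivers} translate the problem into the language of roots and of deformed
preprojective algebras.
\item Section \ref{reduction} reduces it to two cases: solutions with no rigid irreducible quotient, and solutions
whose composition factors are all rigid.
\item Section \ref{flexible} shows that the first case yields exactly the imaginary types of trace zero.
\item Section \ref{rigid} states a counting formula for the second case, deduces the results above, and recovers
the known conditions for $p=2$.
\item Section \ref{counting} proves the counting formula.
\end{enumerate}

\section{Further notation}\label{notation}

Choose a finite set $\Xi\subset\K$ and an integer $N\geq2$ such that the rows of the type in Theorem \ref{sumzero} are
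supported on $\Xi\times\{1,\dots,N\}$. From now on all arrays are supported there, and the other indeterminates are set
to $0$. This does not affect admissibility. Order $\Xi$, number the pairs $(\xi,k)$ lexicographically as
$j=1,\dots,w$, and let $\xi_j$ be the scalar in the $j$-th pair. We also write $\beta_{i,j}$ for the entries of an array.

\subsection{Arrays and roots}

Let $Q$ be the quiver whose vertex set $I$ consists of a centre $0$ and of vertices $[i,j]$ for $1\leq i\leq q$ and
$1\leq j<w$, with arrows $a_{i,j}:[i,j]\to[i,j-1]$, where $[i,0]:=0$. We identify a vector
$\beta=(\beta(u))_{u\in I}\in\Z^I$ with the array
$$\beta_{i,j}:=\beta([i,j-1])-\beta([i,j]),\qquad\text{where }\beta([i,w]):=0 .$$
Thus $|\beta|=\beta(0)$. We write $\eps_u$ for the coordinate vectors and
$\beta\cdot\gamma:=\sum_u\beta(u)\gamma(u)$. The \textbf{height} of $\beta$ is $\sum_u\beta(u)$.
The Cartan matrix of $Q$ defines the even symmetric form
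$$(\beta,\gamma)=\sum_{i,j}\beta_{i,j}\gamma_{i,j}-(q-2)\,|\beta|\,|\gamma|$$
and the reflections $\sigma_u\beta:=\beta-(\beta,\eps_u)\eps_u$, which generate the Weyl group $W$.

The real roots are the $W$-conjugates of the $\eps_u$. The \textbf{fundamental region} is the set of non-zero
$\beta\in\N^I$ with connected support and $(\beta,\eps_u)\leq0$ for all $u$. Its $W$-conjugates are the positive
imaginary roots. A root $\beta$ is imaginary iff $(\beta,\beta)\leq0$. See \cite[Chapter 5]{KacBook}.

The reflection $\sigma_{[i,j]}$ swaps $\beta_{i,j}$ and $\beta_{i,j+1}$, and $\sigma_0$ subtracts
$\sum_i\beta_{i,1}-(q-2)|\beta|$ from the first entry of each row. The positive roots of size $0$ are the roots of the arms,
which have type $A$. Such a root has two non-zero entries, a $-1$ and a $1$ further along the same row.
A root of positive size has non-negative entries, since any entry can be moved to position $w$.
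Hence the real (resp.\ imaginary) arrays of Definition \ref{realimag} are the real (resp.\ imaginary) roots of positive size.

\begin{Not}
Let $\calI$ be the set consisting of $0$ and of the imaginary arrays of trace zero. For an array $\eta$ with
non-negative entries, let $\eta^+$ be the type obtained by sorting each sequence $\eta_{i,\xi}$.
\end{Not}

\subsection{Products of Schur functions}

For types $\beta,\kappa$, write $s_\beta s_\kappa=\sum_\nu c^\nu_{\beta,\kappa}s_\nu$. Each $c^\nu_{\beta,\kappa}$ is a
product of Littlewood--Richardson coefficients. We use two classical facts, applied to each pair $(i,\xi)$.

\begin{enumerate}
\item[(S1)] (Green--Klein theorem \cite{Klein}; see also \cite{Fulton}.) Over any field, let $(B_i)$ and $(C_i)$ be
tuples of types $\beta$ and $\kappa$. There are matrices $Z_i$ such that the tuple of matrices
$\begin{bmatrix}B_i&Z_i\\0&C_i\end{bmatrix}$ has type $\nu$ iff $c^\nu_{\beta,\kappa}>0$.
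\item[(S2)] (See \cite[Proposition 3.1]{McN}.) If $c^\nu_{\beta,\kappa}>0$, then $x^{\nu-\kappa}$ occurs in $s_\beta$.
If $\nu-\kappa$ has non-negative entries, then $c^\nu_{\beta,\kappa}>0$ for $\beta=(\nu-\kappa)^+$.
\end{enumerate}

\begin{lemma}\label{monoid}
\begin{enumerate}[(a)]
\item The set $\calI$ is closed under addition.
\item Let $\gamma$ be a real or imaginary type of trace zero. If $x^\eta$ occurs in $s_\gamma$, then $\eta^+=\gamma$ or
$\eta\in\calI$.
\item Two types $\nu,\kappa$ satisfy $\nu-\kappa\in\calI$ iff $c^\nu_{\beta,\kappa}>0$ for some type $\beta\in\calI$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The positive imaginary roots are permuted by $W$, and each has a connected support containing the centre.
So if $\beta,\gamma$ are two of them, all $W$-conjugates of $\beta+\gamma$ lie in $\N^I$ and have connected support.
A conjugate of least height lies in the fundamental region.

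(b) The type $\gamma$ dominates $\eta^+$. So $\eta$ is reached from $\gamma$ by operations of two kinds inside the
sequences $\gamma_{i,\xi}$: permutations, and transfers of one unit from an entry $a$ to an entry $b\leq a-2$.
A transfer replaces a root $\theta$ by $\theta-\rho$, where $\rho$ is a real root and $(\theta,\rho)=a-b\geq2$.
This is a root because root strings are unbroken, and it is imaginary because
$(\theta-\rho,\theta-\rho)\leq(\theta,\theta)-2\leq0$. Neither operation changes the trace.

(c) This follows from (b) and (S2).
\end{proof}

\section{Matrices vs quiver representations}\label{quivers}

The material in this section is known. We recall it in the form we need.

\subsection{Modules}

Let $\lambda\in\K^I$. A \textbf{module} (over the deformed preprojective algebra $\Pi^\lambda$ of \cite{CBH}) is a family
of finite-dimensional $\Kb$-spaces $(M_u)_{u\in I}$, with linear maps $a:M_{t(a)}\to M_{h(a)}$ and
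$a^*:M_{h(a)}\to M_{t(a)}$ for each arrow $a:t(a)\to h(a)$ of $Q$, such that
\begin{equation}\label{relations}
\sum_{h(a)=u}aa^*-\sum_{t(a)=u}a^*a=\lambda(u)\,\mathrm{id}\qquad(u\in I).
\end{equation}
Taking traces gives $\lambda\cdot\vdim M=0$. A module is \textbf{defined over $\K$} if its maps have matrices over $\K$
in suitable bases. When $\lambda(u)=0$, we write $S_u$ for the simple module of dimension vector $\eps_u$.

Let $R_\lambda(\beta)$ be the variety of module structures on the spaces $\Kb^{\beta(u)}$. The group
$G(\beta):=\prod_u\GL_{\beta(u)}(\Kb)$ acts on it. We set
$$d(\beta):=\sum_{a\in Q}\beta(t(a))\,\beta(h(a))\qquad\text{and}\qquad\pi(\beta):=1-\tfrac12(\beta,\beta),$$
so that $d(\beta)=\beta\cdot\beta-1+\pi(\beta)$.

Given modules $M$ and $L$, consider upper block triangular maps on the spaces $M_u\oplus L_u$ with diagonal blocks $M$ and $L$.
They satisfy \eqref{relations} iff the family $z$ of their off-diagonal blocks lies in the kernel of the map
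$\partial$, with values in $\bigoplus_u\Hom(L_u,M_u)$, given by
\begin{equation}\label{partial}
(\partial z)_u:=\sum_{h(a)=u}(M_az_{a^*}+z_aL_{a^*})-\sum_{t(a)=u}(M_{a^*}z_a+z_{a^*}L_a).
\end{equation}
For the trace pairing, the orthogonal of $\im\partial$ is $\Hom(M,L)$. Unitriangular changes of bases give a linear map
$\bigoplus_u\Hom(L_u,M_u)\to\Ker\partial$ with kernel $\Hom(L,M)$ and cokernel $\Ext^1(L,M)$.
Counting dimensions yields Crawley-Boevey's formula
\begin{equation}\label{ext}
\dim\Ext^1(L,M)=\dim\Hom(L,M)+\dim\Hom(M,L)-(\vdim L,\vdim M).
\end{equation}
If $M$ and $L$ are defined over $\K$, then so are all these linear maps.

\subsection{Reflections}

Fix a vertex $u$, and let $\widetilde M$ be the direct sum of the spaces $M_v$ at the neighbours $v$ of $u$.
The maps out of $u$ and into $u$ combine into $f:M_u\to\widetilde M$ and $g:\widetilde M\to M_u$.
We put a minus sign on the components of $g$ of the form $a^*$. Then the relation at $u$ reads $gf=\lambda(u)$, and
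$u$ contributes $-(fg)_{v,v}$ to the relation at $v$.

Define $\lambda'$ by $\lambda'\cdot\beta=\lambda\cdot\sigma_u\beta$ for all $\beta$. If $f$ is injective, set
$M'_u:=\Coker f$ and define $g'$ and $f'$ by the conditions
\begin{equation}\label{reflect}
0\to M_u\xrightarrow{\ f\ }\widetilde M\xrightarrow{\ g'\ }M'_u\to0\ \text{ is exact},\qquad f'g'=fg-\lambda(u).
\end{equation}
Keeping all other spaces and maps, we get a $\Pi^{\lambda'}$-module $M'$ of dimension vector $\sigma_u\vdim M$, the
\textbf{reflection} of $M$ (\cite{CBH}; see \cite{BK} for $\lambda=0$). This is an equivalence from the
$\Pi^\lambda$-modules with $f$ injective to the $\Pi^{\lambda'}$-modules with $g'$ surjective. The inverse takes
$M_u:=\Ker g'$. Both constructions preserve being defined over $\K$.
\begin{itemize}
\item If $\lambda(u)\neq0$, the conditions on $f$ and $g'$ always hold, so the two module categories are equivalent.
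\item If $\lambda(u)=0$, then $\lambda'=\lambda$. Moreover $f$ is injective iff $\Hom(S_u,M)=0$, and $g$ is surjective iff
$\Hom(M,S_u)=0$. There is a morphism $M'\to M$ which is induced by $g$ at $u$ and is the identity elsewhere.
Its kernel and cokernel are sums of copies of $S_u$.
\end{itemize}

\begin{Def}
A simple module of dimension vector $\gamma$ is \textbf{rigid} when $(\gamma,\gamma)>0$. We denote by $\Lambda$ the class
of modules whose composition factors are all rigid. A module is \textbf{flexible} when it has no rigid simple quotient.
\end{Def}

\noindent Every module of size $0$ (that is, with $M_0=0$) belongs to $\Lambda$. By the two points above, a module
belongs to $\Lambda$ iff its reflection does.

\begin{lemma}\label{rigidsimple}
Let $S$ be a rigid simple module of dimension vector $\gamma$. Then $\gamma$ is a real root, $\Ext^1(S,S)=0$, and $S$ is
defined over $\K$. Every simple module of dimension vector $\gamma$ is isomorphic to $S$.
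\end{lemma}

\begin{proof}
Since $(\gamma,\gamma)\geq2$, the vanishing and the uniqueness follow from \eqref{ext}. Choose $u$ with
$(\gamma,\eps_u)>0$. If $\lambda(u)=0$, then \eqref{ext} gives $S\simeq S_u$. Otherwise the reflection of $S$ is a rigid
simple module of smaller height, and we conclude by induction.
\end{proof}

\subsection{Solutions}\label{dictionary}

A \textbf{solution} is a finite-dimensional $\Kb$-space $V$ with endomorphisms $A_1,\dots,A_q$ of sum zero, each
annihilated by $\prod_j(X-\xi_j)$. Morphisms of solutions are linear maps that intertwine the $A_i$. Set
$$\lambda^\circ(0):=-q\,\xi_1,\qquad\lambda^\circ([i,j]):=\xi_j-\xi_{j+1},$$
so that $\lambda^\circ\cdot\beta=-\tr\beta$. For $\lambda=\lambda^\circ$, the following dictionary comes from
\cite[Section 3]{CB03}.
\begin{itemize}
\item Every module $M$ gives a solution $M_0$, with $A_i:=a_{i,1}a_{i,1}^*+\xi_1$. The functor $M\mapsto M_0$ is exact.
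\item Call $M$ \textbf{flagged} if all the $a_{i,j}$ are injective. Such a module amounts to a solution $V$ with flags
\begin{equation}\label{flags}
V=V_{i,0}\supset V_{i,1}\supset\dots\supset V_{i,w}=0,\qquad(A_i-\xi_j)V_{i,j-1}\subset V_{i,j},
\end{equation}
the map $a_{i,j}^*$ being the restriction of $A_i-\xi_j$.
\item Call $M$ \textbf{strict} if in addition all the $a_{i,j}^*$ are surjective. Each solution $V$ comes from a unique
strict module $\widehat V$, with $V_{i,j}=\im\prod_{l\leq j}(A_i-\xi_l)$. The array $\vdim\widehat V$ is the type of $V$.
\item A vector of $\Ker a_{i,j}$ and its successive images under $a^*_{i,j+1},a^*_{i,j+2},\dots$ span a submodule.
So $M$ is flagged iff it has no non-zero submodule of size $0$. Dually, the $a_{i,j}^*$ are all surjective iff $M$ has
no non-zero quotient of size $0$.
\item The simple modules of positive size are the $\widehat V$ with $V$ irreducible.
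\end{itemize}
We say that a solution $V$ is rigid, flexible or in $\Lambda$ when $\widehat V$ is. Thus $V$ is flexible iff it has no
rigid irreducible quotient, and $V\in\Lambda$ iff its composition factors are rigid. Any module $M$ belongs to
$\Lambda$ iff $M_0$ does.

\section{Reducing the problem to two cases}\label{reduction}

\begin{prop}[Reduction principle]\label{redprinc}
Let $\nu$ be a type.
\begin{enumerate}[(a)]
\item If there is a solution of type $\nu$, then there are a flexible solution of some type $\beta$ and a solution in
$\Lambda$ of some type $\kappa$ with $c^\nu_{\beta,\kappa}>0$.
\item Conversely, if two such solutions exist and are defined over $\K$, then there is a solution of type $\nu$ defined over $\K$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $V$ have type $\nu$, and let $V'\subset V$ be minimal among the subsolutions with $V/V'\in\Lambda$.
By minimality $V'$ is flexible, and we apply (S1).

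(b) Let $(B_i)$ be the flexible solution and $(C_i)$ the one in $\Lambda$. The image of a morphism from the first to
the second is flexible and lies in $\Lambda$, so it is zero. These morphisms form the orthogonal, for the trace pairing,
of the image of
$$(X_1,\dots,X_q)\longmapsto\sum_i(B_iX_i-X_iC_i).$$
This map is therefore onto. Choose the $Z_i$ over $\K$ by (S1), and then the $X_i$ over $\K$ with
$\sum_i(B_iX_i-X_iC_i)=\sum_iZ_i$. The matrices
$$\begin{bmatrix}I&X_i\\0&I\end{bmatrix}\begin{bmatrix}B_i&Z_i\\0&C_i\end{bmatrix}
\begin{bmatrix}I&X_i\\0&I\end{bmatrix}^{-1}=\begin{bmatrix}B_i&Z_i-B_iX_i+X_iC_i\\0&C_i\end{bmatrix}$$
have type $\nu$ and sum zero.
\end{proof}

\section{When no simple quotient is rigid}\label{flexible}

Since reflections change the parameter, we let $\lambda\in\K^I$ be arbitrary here.

\begin{prop}\label{flexprop}
For a non-zero $\beta\in\N^I$, the following are equivalent:
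\begin{enumerate}[(i)]
\item There is a flexible module of dimension vector $\beta$.
\item The vector $\beta$ is an imaginary root and $\lambda\cdot\beta=0$.
\item There is a flexible module $M$ of dimension vector $\beta$, defined over $\K$, such that $(\vdim U,\beta)>0$ for
every non-zero submodule $U$ of $M$ that belongs to $\Lambda$.
\end{enumerate}
\end{prop}

The inequality in (iii) is what will give the exact Jordan form. We first treat the fundamental region, where we rely
on four published results, valid in every characteristic. Let $\Sigma_\lambda$ be the set of positive roots $\beta$ with
$\lambda\cdot\beta=0$ such that $\pi(\beta)>\sum_t\pi(\theta_t)$ whenever $\beta=\sum_t\theta_t$ is a sum of at least two
positive roots with $\lambda\cdot\theta_t=0$. For an extended Dynkin subquiver $\Delta$ of $Q$, we write $\delta$ for its
minimal positive imaginary root.

\begin{enumerate}
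\item[(R1)] \cite[Theorem 1.2]{CB01} If $\beta\in\Sigma_\lambda$, then $R_\lambda(\beta)$ is irreducible of dimension
$d(\beta)+\pi(\beta)$, and its general element is simple.
\item[(R2)] \cite[Theorem 3.3]{CB01} If $X$ is an indecomposable representation of $Q$ with $\lambda\cdot\vdim X=0$,
then the families $(a^*)$ that make $X$ a module form a non-empty affine space. Its dimension is $\dim\Ext^1_Q(X,X)$, the
codimension of the orbit of $X$.
\item[(R3)] (\cite[Theorem 8.1]{CB01}, in the form given in \cite[Section 5]{CB03}.) A vector $\beta$ of the fundamental
region lies in $\Sigma_0$ unless, for some $\Delta$ and some $m\geq2$, either $\beta=m\delta$ or $\beta=m\delta+\eps_u$.
In the second case $u\notin\Delta$ is joined to a single vertex $e$ of $\Delta$, and $\delta(e)=1$.
\item[(R4)] \cite{Kac} If $\beta$ lies in the fundamental region and is not of the form $m\delta$ with $m\geq2$, then the
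general representation of $Q$ of dimension vector $\beta$ has only scalar endomorphisms.
\end{enumerate}

\begin{lemma}\label{twosimples}
Let $\beta\in\Sigma_\lambda$ lie in the fundamental region. Then there are two non-isomorphic simple modules of dimension
vector $\beta$ defined over $\K$.
\end{lemma}

\begin{proof}
Let $Z$ be the closure of the set of $\K$-points of $R_\lambda(\beta)$. It is $G(\beta)$-stable because $\K$ is infinite.
Orbits have dimension at most $\beta\cdot\beta-1<d(\beta)+\pi(\beta)$. So by (R1) it suffices to show that
$\dim Z\geq d(\beta)+\pi(\beta)$.

In the situation of (R4), the representations of $Q$ over $\K$ with only scalar endomorphisms are dense in a space of
dimension $d(\beta)$. By (R2), above each of them $Z$ contains an affine space of dimension $\pi(\beta)$.

Otherwise $\beta=m\delta$ and $\pi(\beta)=1$. A general representation of dimension vector $\delta$ lies at the mouth of a
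homogeneous tube, and its orbit has codimension $1$. So infinitely many of these mouths are defined over $\K$.
Successive non-split extensions then give infinitely many non-isomorphic indecomposables $X$ of dimension vector $m\delta$
defined over $\K$. By (R2), the modules above the orbit of such an $X$ form a subset of $Z$ of dimension $d(\beta)$.
These subsets are constructible and pairwise disjoint, so $\dim Z>d(\beta)$.
\end{proof}

\begin{lemma}\label{base}
Let $\beta$ lie in the fundamental region, with $\lambda\cdot\beta=0$. Then some module of dimension vector $\beta$,
defined over $\K$, has no rigid simple submodule and no rigid simple quotient.
\end{lemma}

\begin{proof}
If $\beta\in\Sigma_\lambda$, take a simple module given by Lemma \ref{twosimples}. This covers the case
$\beta\in\Sigma_0$, so only the exceptions in (R3) remain.
\begin{itemize}
\item Assume $\beta=m\delta$. Let $l\geq1$ be least with $\lambda\cdot l\delta=0$, so that $l$ divides $m$.
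A proper decomposition of $l\delta$ into positive roots annihilated by $\lambda$ involves only real roots.
Hence $l\delta\in\Sigma_\lambda$, and we take the direct sum of $m/l$ simple modules of dimension vector $l\delta$.

\item Assume $\beta=m\delta+\eps_u$ and $\lambda\cdot\delta\neq0$. We show that $\beta\in\Sigma_\lambda$. We have
$\pi(\beta)=m=\beta(e)$. In a decomposition of $\beta$ into positive roots annihilated by $\lambda$, one term is $\eps_u+\eta$
with $\eta$ supported on $\Delta$, and
$$\pi(\eps_u+\eta)=\eta(e)-\tfrac12(\eta,\eta)\leq\eta(e),$$
with equality only if $\eta\in\Z\delta$. Any other term $\theta$ is a real root of $\Delta$ or equals $l\delta$ with
$l\geq2$. So $\pi(\theta)\leq\theta(e)$, with equality only if $\theta(e)=0$. The values of $\pi$ thus add up to less than
$m$, unless $\eta=m\delta$ and the decomposition is trivial.

\item Assume $\beta=m\delta+\eps_u$ and $\lambda\cdot\delta=0$, so that $\lambda(u)=0$. As in the first point,
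$\delta\in\Sigma_\lambda$. Let $T_1,T_2$ be non-isomorphic simple modules of dimension vector $\delta$ defined over $\K$.
By \eqref{ext}, there are non-split extensions over $\K$
$$0\to T_1\to E\to S_u\to0\qquad\text{and}\qquad0\to E\to E'\to T_2\to0 .$$
Also $\Ext^1(T_2,T_1)=0$, so $\Ext^1(T_2,E)\to\Ext^1(T_2,S_u)$ is injective and $E'/T_1$ is non-split.
The only rigid composition factor of $E'$ is $S_u$. It is not a submodule, since $E$ is non-split, and not a quotient,
since $E'/T_1$ is non-split. We take $E'\oplus T_1^{m-2}$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{flexprop}]
Clearly (iii) implies (i). We prove the other two implications by induction on the height of $\beta$, for all $\lambda$ at once.

\medskip\noindent\emph{(i) implies (ii).} Let $M$ be flexible of dimension vector $\beta$. We know that
$\lambda\cdot\beta=0$. The support of $\beta$ is connected, since a component missing the centre would give a direct summand
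in $\Lambda$. So either $\beta$ lies in the fundamental region, or $r:=(\beta,\eps_u)>0$ for some $u$.
In the latter case it suffices to find a flexible module of dimension vector $\sigma_u\beta$.
If $\lambda(u)\neq0$, take the reflection of $M$. If $\lambda(u)=0$, then $\Hom(M,S_u)=0$, so \eqref{ext} gives a
submodule $S_u^r$ of $M$, and we take $M/S_u^r$.

\medskip\noindent\emph{(ii) implies (iii).} By Lemma \ref{base} we may assume that $r:=(\beta,\eps_u)>0$ for some $u$.
Set $\gamma:=\sigma_u\beta$, and let $L$ satisfy (iii) for $\gamma$ and $\lambda'$. If $\lambda(u)\neq0$, the reflection of
$L$ satisfies (iii) for $\beta$ and $\lambda$.

Assume $\lambda(u)=0$, and let $f,g$ be the maps of $L$ at $u$. Since $(\eps_u,\gamma)=-r<0$, the module $S_u$ does not
embed in $L$. So $f$ is injective and $L$ has a reflection $M$, with maps $f',g'$ and dimension vector $\beta$.
Since $L$ is flexible, $g$ is onto, hence so is the morphism $M\to L$. Now $S_u$ is not a quotient of $M$ because $g'$ is
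onto, and any other simple quotient of $M$ factors through $L$. So $M$ is flexible.

Let $U\in\Lambda$ be a non-zero submodule of $M$. Define $U'\subset L$ by $U'_v:=U_v$ for $v\neq u$ and
$U'_u:=f^{-1}(\widetilde U)$. This is a submodule, because $fg\,\widetilde U=f'g'\,\widetilde U\subset\widetilde U$.
It contains the image of $U$, with a quotient supported at $u$, so $U'\in\Lambda$. By \eqref{reflect}, $U'_u$ is isomorphic
to the kernel of $g':\widetilde U\to U_u$. If $t$ is the dimension of the cokernel of that map, then
$\vdim U'=\sigma_u\vdim U+t\,\eps_u$, and therefore
$$(\vdim U,\beta)=(\sigma_u\vdim U,\gamma)=(\vdim U',\gamma)+t\,r .$$
If $U'\neq0$, this is positive by the choice of $L$. If $U'=0$, then $\widetilde U=0$ and $t=\dim U_u>0$, so it is positive again.
\end{proof}

\begin{cor}\label{flextypes}
The type of a flexible solution belongs to $\calI$. Every type in $\calI$ is the type of a flexible solution defined over $\K$.
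\end{cor}

\begin{proof}
Take $\lambda=\lambda^\circ$. The first claim follows from (i) $\Rightarrow$ (ii). Let $\beta\in\calI$ be a non-zero type
and let $M$ be as in (iii). We must show that $M$ is strict. Being flexible, it has no non-zero quotient of size $0$.
Suppose it has a simple submodule $S$ of size $0$. By Lemma \ref{rigidsimple}, $\vdim S$ is a root, with entries $-1$ and
$1$ at some positions $(i,j)$ and $(i,l)$, $j<l$. Its trace is zero, so $\xi_j=\xi_l$. As $\beta$ is a type,
$(\vdim S,\beta)=\beta_{i,l}-\beta_{i,j}\leq0$, which contradicts (iii).
\end{proof}

\section{When all composition factors are rigid}\label{rigid}

The remaining case is governed by the following formula, which we prove in Section \ref{counting}.

\begin{prop}\label{count}
There are integers $b_\kappa\geq0$, indexed by the types, and integers $z_\eta$ such that:
\begin{enumerate}[(a)]
\item If there is a solution of type $\kappa$ in $\Lambda$, then $b_\kappa>0$. If $b_\kappa>0$, then there is such a solution
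defined over $\K$.
\item One has
$$\sum_\kappa b_\kappa s_\kappa=\prod_{\substack{\eta\text{ real array}\\ \tr\eta=0}}(1-x^\eta)^{-1}
\prod_{\eta\in\calI\smallsetminus\{0\}}(1-x^\eta)^{-z_\eta}.$$
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{sumzero}, assuming Proposition \ref{count}]
Set $B:=\sum_\kappa b_\kappa s_\kappa$ and
$$H:=\prod_\gamma\ \sum_{m\geq0}h_m[s_\gamma]=\prod_\gamma\prod_\eta(1-x^\eta)^{-K_{\gamma,\eta}},$$
where $\gamma$ ranges over the real types of trace zero. These series make sense, as there are finitely many non-negative
arrays of each size. A type $\mu$ is admissible iff $s_\mu$ occurs in $H$.

By Lemma \ref{monoid}(b), each real array $\eta$ of trace zero contributes to $H$ exactly one factor $(1-x^\eta)^{-1}$,
coming from $\gamma=\eta^+$. All other factors have $\eta\in\calI$. Hence $B/H$ is a product of integer powers of the
$1-x^\eta$ with $\eta\in\calI\smallsetminus\{0\}$. By Lemma \ref{monoid}(a), all exponents in $B/H$ and in $H/B$ lie in $\calI$.
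Both series are symmetric in each set of variables $(x_{i,\xi,k})_k$. Subtracting leading terms and using
Lemma \ref{monoid}(b), we see that both are integer combinations of the $s_\beta$ with $\beta\in\calI$.
Lemma \ref{monoid}(c), applied to $B=H\cdot(B/H)$ and to $H=B\cdot(H/B)$, now gives:
\begin{enumerate}[(1)]
\item if $b_\kappa>0$, then $\kappa-\mu\in\calI$ for some admissible $\mu$;
\item if $\mu$ is admissible, then $\mu-\kappa\in\calI$ for some $\kappa$ with $b_\kappa>0$.
\end{enumerate}

Assume there is a solution of type $\nu$. Then $\tr\nu=0$. Take $\beta$ and $\kappa$ as in Proposition \ref{redprinc}(a).
We have $b_\kappa>0$, and $\beta\in\calI$ by Corollary \ref{flextypes}, so $\nu-\kappa\in\calI$ by Lemma \ref{monoid}(c).
By (1) and Lemma \ref{monoid}(a), $\nu-\mu\in\calI$ for some admissible $\mu$.

Conversely, assume (i) and (ii). Admissible types have trace zero, so $\nu-\mu\in\calI$. By (2) and Lemma \ref{monoid}(a),
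$\nu-\kappa\in\calI$ for some $\kappa$ with $b_\kappa>0$. Hence $c^\nu_{\beta,\kappa}>0$ for some type $\beta\in\calI$.
Corollary \ref{flextypes} and Proposition \ref{count}(a) provide the two solutions over $\K$ that
Proposition \ref{redprinc}(b) requires.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unipotent}]
Take $\Xi=\{0\}$ and let $\nu$ be the type with rows $\rho^i$. By \cite[Sections 1.1 and 1.2]{Let}, the multiplicity of the
trivial character is the value at $t=|\F|$ of the coefficient of $s_\nu$ in the plethystic exponential
$\operatorname{Exp}\bigl(\sum_\beta V_\beta(t)s_\beta\bigr)$. Here $V_\beta\in\N[t]$ is $1$ if $\beta$ is real,
non-zero if $\beta$ is imaginary, and $0$ otherwise. The real types contribute the factor $H$. By Lemma \ref{monoid}(a,b), the
imaginary types contribute a combination of the $s_\beta$ with $\beta\in\calI$. In it, every such $s_\beta$ has a non-zero
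coefficient in $\N[t]$. By Lemma \ref{monoid}(c), the multiplicity is non-zero iff $\nu$ satisfies
condition (ii) of Theorem \ref{sumzero}.
\end{proof}

\begin{Rem}[The case $p=2$]
Here the arrays below $\nu(A,r)$ lie in a root lattice of type $D$. None is imaginary, and the real ones have size $1$, or
size $2$ with entries in $\{0,1\}$. To sum over the ranks, set to $1$ the four relevant variables of the first two rows,
and set the other variables of those rows to $0$. Write $\tau:=\alpha_1+\alpha_2$ and $X_\xi:=(x_{3,\xi,k})_k$.
By the identities of Cauchy and Littlewood, $H$ becomes
$$\prod_{\xi=0,\alpha_1,\alpha_2,\tau}\Bigl(\sum_mh_m(X_\xi)\Bigr)
\prod_{\substack{\{\xi,\tau-\xi\}\\2\xi\neq\tau}}\Bigl(\sum_\rho s_\rho(X_\xi)s_\rho(X_{\tau-\xi})\Bigr)
\prod_{2\xi=\tau}\Bigl(\sum_{\substack{\rho\text{ with even}\\ \text{columns}}}s_\rho(X_\xi)\Bigr).$$
Outside $\{0,\alpha_1,\alpha_2,\tau\}$, the second product pairs the Jordan blocks at $\xi$ and $\tau-\xi$, and the third
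forces even sizes when $2\xi=\tau$. If $\alpha_1\neq\alpha_2$, Pieri's rule requires the partitions at $\alpha_1$ and
$\alpha_2$ to come from a common one by adding horizontal strips. This means that
$n_{k+1}(A,\alpha_1)\leq n_k(A,\alpha_2)$ and $n_{k+1}(A,\alpha_2)\leq n_k(A,\alpha_1)$ for all $k$.
If $\alpha_1=\alpha_2$, there is no condition at that eigenvalue. The pair $(0,\tau)$ behaves in the same way.
These are the conditions of \cite{dSP2}.
\end{Rem}

\section{Proof of Proposition \ref{count}}\label{counting}

We count irreducible components of the set $\Lambda_\lambda(\beta)$ of modules in $R_\lambda(\beta)$ that belong to $\Lambda$.
For $\lambda=0$ this is Lusztig's nilpotent variety \cite{Lus}. We adapt the inductive method of \cite{Lus,KS} and the use of
torsion pairs in \cite{BKT}. The way the roots then appear follows the proof of Kac's theorem \cite{Kac}.

A standard principle will be used several times. If a morphism maps a constructible set $X$ onto $Y$ with irreducible fibres
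of constant dimension $e$, then $\dim X=\dim Y+e$, and $X$ and $Y$ have the same number of components of maximal dimension.

\begin{Not}
Let $X\subset R_\lambda(\beta)$ be constructible and $G(\beta)$-stable, with $\dim X\leq d(\beta)$. We write $c(X)$ for its
number of irreducible components of dimension $d(\beta)$. We call $X$ \textbf{good} if it is irreducible of dimension
$d(\beta)$ and its $\K$-points are dense in it. If $Y\subset R_\lambda(\gamma)$ is also constructible and stable, then
$X*Y\subset R_\lambda(\beta+\gamma)$ denotes the set of modules that have, up to isomorphism, a submodule in $X$ with
quotient in $Y$.
\end{Not}

\subsection{The dimension of $\Lambda_\lambda(\beta)$}

\begin{lemma}[Extension lemma]\label{extension}
Let $X$ and $Y$ be as above, with $\dim X\leq d(\beta)$ and $\dim Y\leq d(\gamma)$. Assume that $\Hom(M,L)=0$ for all $M\in X$
and $L\in Y$. Then $X*Y$ is constructible of dimension at most $d(\beta+\gamma)$, and $c(X*Y)=c(X)\,c(Y)$.
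If $X$ and $Y$ are good, so is $X*Y$.
\end{lemma}

\begin{proof}
Let $E$ be the set of block triangular modules with diagonal blocks in $X\times Y$. The map $\partial$ of \eqref{partial} is
onto at each point of $X\times Y$, so $E$ is a vector bundle over $X\times Y$ of rank
$d(\beta+\gamma)-d(\beta)-d(\gamma)-\beta\cdot\gamma$. Its fibre above a $\K$-point is defined over $\K$.

The action gives a surjection $G(\beta+\gamma)\times E\to X*Y$. By the vanishing of $\Hom$, a module in $X*Y$ has only one
submodule in $X$ with quotient in $Y$. So the fibres are copies of the block triangular subgroup of $G(\beta+\gamma)$, which is
connected of codimension $\beta\cdot\gamma$. Hence
$$\dim(X*Y)-d(\beta+\gamma)=\bigl(\dim X-d(\beta)\bigr)+\bigl(\dim Y-d(\gamma)\bigr),$$
and the principle above gives the formula for $c$. If $X$ and $Y$ are good, then $G(\beta+\gamma)\times E$ is irreducible with
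dense $\K$-points, and so is its image.
\end{proof}

\begin{lemma}\label{pure}
The set $\Lambda_\lambda(\beta)$ is a finite union of good sets. In particular, each of its non-empty open subsets has dimension
$d(\beta)$ and contains a $\K$-point.
\end{lemma}

\begin{proof}
We use induction on the height, the case $\beta=0$ being trivial. A non-zero $M\in\Lambda_\lambda(\beta)$ has a rigid simple
quotient $S$, say of dimension vector $\gamma$. With $r:=\dim\Hom(M,S)$, there is an exact sequence $0\to M'\to M\to S^r\to0$.
Since $\Ext^1(S,S)=0$, we have $\Hom(M',S)=0$. Hence
$$\Lambda_\lambda(\beta)=\bigcup_{S,\ r\geq1}X_{S,r}*O_{S,r},$$
where $X_{S,r}$ is the open subset of $\Lambda_\lambda(\beta-r\gamma)$ on which $\Hom(-,S)$ vanishes, and $O_{S,r}$ is the orbit
of $S^r$. By Lemma \ref{rigidsimple} the union is finite and $S$ is defined over $\K$. The orbit $O_{S,r}$ has dimension
$r^2(\gamma\cdot\gamma-1)=d(r\gamma)$, so it is good. By induction $X_{S,r}$ is a finite union of good sets.
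We conclude by Lemma \ref{extension}.
\end{proof}

\subsection{The number of components}

In the ring of power series in the $x^{\eps_u}$, $u\in I$, there is a unique factorization
$$F_\lambda:=\sum_{\beta\in\N^I}c\bigl(\Lambda_\lambda(\beta)\bigr)\,x^\beta
=\prod_{\beta\in\N^I\smallsetminus\{0\}}(1-x^\beta)^{-z_\lambda(\beta)},\qquad z_\lambda(\beta)\in\Z .$$
We put $z_\lambda(\beta):=0$ for $\beta\notin\N^I$. Note that if all exponents of a series with constant term $1$ lie in a
submonoid of $\N^I$, then only elements of that submonoid appear in its factorization.

\begin{lemma}\label{exponents}
One has $z_\lambda(\beta)=0$ unless $\beta$ is a positive root with $\lambda\cdot\beta=0$. If $\beta$ is a positive real root with
$\lambda\cdot\beta=0$, then $z_\lambda(\beta)=1$.
\end{lemma}

\begin{proof}
By the note above, $z_\lambda(\beta)=0$ if $\lambda\cdot\beta\neq0$. Now set to zero the variables outside a subset $J$ of $I$.
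\begin{itemize}
\item For $J=\{u\}$, the series $F_\lambda$ becomes $(1-x^{\eps_u})^{-1}$ if $\lambda(u)=0$, and $1$ otherwise.
This proves the lemma for the multiples of $\eps_u$.
\item If $J$ is disconnected, $F_\lambda$ becomes the product of the series attached to the components of $J$.
So $z_\lambda(\beta)=0$ when the support of $\beta$ is disconnected.
\end{itemize}
Next we claim that
\begin{equation}\label{weyl}
z_\lambda(\beta)=z_{\lambda'}(\sigma_u\beta)\qquad\text{for }\beta\notin\Z\eps_u ,
\end{equation}
where $\lambda'$ is the reflected parameter at $u$. Let $F^u_\lambda$ be $F_\lambda$ with the factors for the multiples of $\eps_u$
removed. Let $\Lambda^{\mathrm{inj}}_\lambda(\beta)$ and $\Lambda^{\mathrm{sur}}_\lambda(\beta)$ be the subsets of
$\Lambda_\lambda(\beta)$ where $f$ is injective, respectively where $g$ is surjective. Then
$$\sum_\beta c\bigl(\Lambda^{\mathrm{inj}}_\lambda(\beta)\bigr)x^\beta=F^u_\lambda
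=\sum_\beta c\bigl(\Lambda^{\mathrm{sur}}_\lambda(\beta)\bigr)x^\beta .$$
This is clear if $\lambda(u)\neq0$. If $\lambda(u)=0$, it follows from Lemma \ref{extension} and the partitions
$$\Lambda_\lambda(\beta)=\bigsqcup_{r\geq0}\{S_u^r\}*\Lambda^{\mathrm{inj}}_\lambda(\beta-r\eps_u)
=\bigsqcup_{r\geq0}\Lambda^{\mathrm{sur}}_\lambda(\beta-r\eps_u)*\{S_u^r\}.$$

Let $\beta':=\sigma_u\beta$. Consider the pairs in
$\Lambda^{\mathrm{inj}}_\lambda(\beta)\times\Lambda^{\mathrm{sur}}_{\lambda'}(\beta')$ that satisfy \eqref{reflect} and agree on
all maps not involving $u$. This set projects onto both factors, with fibres isomorphic to $\GL_{\beta'(u)}$ and
$\GL_{\beta(u)}$ respectively. Since $d(\beta')-d(\beta)=\beta'(u)^2-\beta(u)^2$, we get
$c(\Lambda^{\mathrm{inj}}_\lambda(\beta))=c(\Lambda^{\mathrm{sur}}_{\lambda'}(\beta'))$.
Thus $F^u_\lambda$ and $F^u_{\lambda'}$ have their exponents in the monoid $\N^I\cap\sigma_u\N^I$, and the automorphism $\sigma_u$ of
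this monoid carries one series to the other. Uniqueness of the factorization gives \eqref{weyl}.

We finish by induction on the height, for all $\lambda$ at once. Let $\beta\in\N^I$ have connected support with at least two
vertices. If $\beta$ lies in the fundamental region, it is an imaginary root and there is nothing more to prove.
Otherwise some $\sigma_u\beta$ has smaller height. As $\sigma_u$ permutes the positive roots other than $\eps_u$ and preserves
the real ones, \eqref{weyl} completes the proof.
\end{proof}

\subsection{From modules to Jordan forms}

We now take $\lambda=\lambda^\circ$, and write $\Lambda^{\mathrm{fl}}(\beta)$ for the set of flagged modules in
$\Lambda_\lambda(\beta)$. Every module has a largest submodule of size $0$, and the quotient by it is flagged.
There is no non-zero morphism from a module of size $0$ to a flagged one. By Lemma \ref{extension}, $F_\lambda$ is therefore the
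product of its part of size $0$ by the series $\sum_\beta c(\Lambda^{\mathrm{fl}}(\beta))x^\beta$. In other words,
\begin{equation}\label{flagseries}
\sum_\beta c\bigl(\Lambda^{\mathrm{fl}}(\beta)\bigr)\,x^\beta=\prod_{|\eta|>0}(1-x^\eta)^{-z_\lambda(\eta)} .
\end{equation}
By Lemma \ref{exponents}, the right-hand side has the form required in Proposition \ref{count}(b).
It remains to expand the left-hand side in Schur functions.

Let $\beta$ be an array of size $m$ with non-negative entries, and set
$$D(\beta):=d(\beta)-\sum_{u\neq0}\beta(u)^2=\frac12\Bigl(q\,m^2-\sum_{i,j}\beta_{i,j}^2\Bigr).$$
Let $Z(\beta)$ be the set of solutions in $\Lambda$ on the space $\Kb^m$, equipped with flags \eqref{flags} such that
$\dim V_{i,j-1}/V_{i,j}=\beta_{i,j}$. The natural map $\Lambda^{\mathrm{fl}}(\beta)\to Z(\beta)$ is onto, with fibres isomorphic to
$\prod_{u\neq0}\GL_{\beta(u)}$. So $\dim Z(\beta)\leq D(\beta)$, and $Z(\beta)$ has exactly $c(\Lambda^{\mathrm{fl}}(\beta))$
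components of dimension $D(\beta)$.

For a type $\kappa$ of size $m$, let $Y(\kappa)$ be the set of solutions in $\Lambda$ of type $\kappa$ on $\Kb^m$.
The strict modules form an open subset of $\Lambda_\lambda(\kappa)$, which maps onto $Y(\kappa)$ with fibres isomorphic to
$\prod_{u\neq0}\GL_{\kappa(u)}$. By Lemma \ref{pure}, either $Y(\kappa)$ is empty, or it has dimension $D(\kappa)$ and contains a
$\K$-point. We define $b_\kappa$ as its number of components of dimension $D(\kappa)$. Then Proposition \ref{count}(a) holds.

Finally, fix a tuple of type $\kappa$ and consider its flags \eqref{flags} with steps $\beta$. The $i$-th flag consists of
$A_i$-stable subspaces, so it splits along the generalized eigenspaces of $A_i$. On the one for $\xi$, it can only drop at
the steps $j$ with $\xi_j=\xi$. These flags therefore form a product of Spaltenstein varieties, one for each pair $(i,\xi)$.
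By Spaltenstein's theorem \cite{Spa}, this product has exactly $K_{\kappa,\beta}$ irreducible components, all of dimension
$$\frac12\Bigl(\sum_{i,j}\kappa_{i,j}^2-\sum_{i,j}\beta_{i,j}^2\Bigr)=D(\beta)-D(\kappa).$$
The tuples of type $\kappa$ form one orbit of $\GL_m(\Kb)^q$. The stabilizers are connected, so they preserve each of these
components. The family of flags over that orbit is thus the union of $K_{\kappa,\beta}$ homogeneous subfamilies with irreducible
fibres, any two of which meet in fibres of smaller dimension. Restricting them to $Y(\kappa)$, we find that the part of
$Z(\beta)$ above $Y(\kappa)$ has $b_\kappa K_{\kappa,\beta}$ components of dimension $D(\beta)$. Hence
$$c\bigl(\Lambda^{\mathrm{fl}}(\beta)\bigr)=\sum_\kappa b_\kappa K_{\kappa,\beta},$$
and the left-hand side of \eqref{flagseries} is $\sum_\kappa b_\kappa s_\kappa$. This proves Proposition \ref{count}, and with it
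Theorems \ref{composite} and \ref{sumzero}. \qed

\end{document}
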